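# A short proof that the planar lattice two-neighbor graph percolates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let every vertex of $\mathbb Z^2$ send arrows to two of its four neighbors, chosen uniformly and independently. Coupier, Henry, Jahnel and Köppl proved that this directed graph percolates, and that its continuous-parameter version has critical value $p_c(2)<1/2$. We give a short proof whose only external input is Kesten's theorem for Bernoulli bond percolation. Starting from supercritical independent percolation, we change the law of one vertex at a time. A single rewiring of a $3\times3$ square shows that no change makes it harder to leave a large box. The argument also covers the directed-corner model, and shows that $p_c(d)$ is strictly below the bond percolation threshold for every $d\ge2$.

## 1. Introduction

In many directed percolation models the vertices choose their outgoing edges independently, while the edges leaving a common vertex are dependent. Such models are known as locally dependent random graphs [Kuu82] or degenerate random environments [HS14]. A basic example is the *$k$-neighbor graph* on $\mathbb Z^d$, where each vertex points to a uniform $k$-subset of its neighbors. It was introduced in [JKLT25] as a lattice analogue of the continuum model of [HM96], with the conjecture that $k=2$ suffices for percolation.

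Coupier, Henry, Jahnel and Köppl [CHJK24] settled the planar case, and showed that a mean outdegree slightly below two is already enough. Their proof cuts dual clusters into pieces by an exploration algorithm and dominates each piece by bond percolation with forbidden patterns. It then shows by an enhancement argument that this constrained model is subcritical, and concludes by block renormalization.

Bäumler, Jahnel, Köppl, Lodewijks, Reeves and Tóbiás [BJK+25] later obtained the non-strict bound $p_c(2)\le1/2$ from a vertex-by-vertex comparison with independent percolation. As they point out, this does not give percolation of the two-neighbor graph itself. Liu, Xiang and Zou [LXZ26] combined that comparison with a projection to treat $k=2$ in all dimensions $d\ge3$. For the plane they refer to [CHJK24], which contains the only proof we know of.

Here we show that one additional lemma makes the comparison of [BJK+25] strict. This gives the main theorem of [CHJK24] without duality, cluster-size estimates, differential inequalities or renormalization.

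Section 2 states the results and explains the idea. Section 3 deduces the main theorem from a percolation criterion, which is proved in Section 4. Section 5 treats two extensions, and the Appendix recalls a standard fact on independent percolation.

## 2. Setting, main results and discussion

### 2.1. Setting

Write $o$ for the origin of $\mathbb Z^d$ and $\mathcal N_v$ for the set of the $2d$ neighbors of $v$. A *configuration* is a family $\omega=(N_v)_{v\in\mathbb Z^d}$ with $N_v\subset\mathcal N_v$. The directed edge $(v,w)$ is *open* if $w\in N_v$. We write $v\rightsquigarrow w$ if a directed open path, possibly of length zero, leads from $v$ to $w$. We write $o\rightsquigarrow\infty$ if an infinite self-avoiding open path starts at $o$, or equivalently if $o$ reaches infinitely many vertices.

A *local law* $\nu$ is a probability measure on the subsets of $\mathcal N_o$, carried to the other vertices by translation. Under $\mathbb P_\nu$ the sets $N_v$ are independent with law $\nu$, and we put $\theta(\nu):=\mathbb P_\nu(o\rightsquigarrow\infty)$.

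For $p\in[0,1]$ let $k:=\lfloor 2dp\rfloor$ and $\varepsilon:=2dp-k$. The *$2dp$-neighbor graph* has the local law $\nu_p$ that picks a uniform $k$-subset with probability $1-\varepsilon$ and a uniform $(k+1)$-subset with probability $\varepsilon$. Its critical parameter is
$$p_c(d):=\sup\{p:\theta(\nu_p)=0\}.$$
The planar two-neighbor graph is the case $d=2$, $p=1/2$.

### 2.2. Results

The main result is [CHJK24, Theorem 2.3], here with an explicit constant.

**Theorem 2.1 (Upper bound).** *Let $d=2$. Then $\theta(\nu_p)>0$ for all $p\ge 1/2-2^{-129}$. Hence $p_c(2)<1/2$, and the two-neighbor graph percolates.*

The *directed-corner model* on $\mathbb Z^2$ has the same outdegree distribution. Its first edge is uniform, its second is uniform among the two edges perpendicular to the first, and further edges are uniform among the remaining ones. Let $p_c^{\rm corn}$ be its critical parameter. The same proof gives [CHJK24, Theorem 2.8].

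**Theorem 2.2 (Directed-corner model).** *We have $p_c^{\rm corn}\le1/2-2^{-129}$.*

Finally, let $p_c^{\rm bond}(d)\in(0,1)$ be the threshold of Bernoulli bond percolation on $\mathbb Z^d$, $d\ge2$. The non-strict version of the next inequality is in [BJK+25].

**Theorem 2.3 (All dimensions).** *For every $d\ge2$ we have $p_c(d)<p_c^{\rm bond}(d)$.*

From now on $d=2$, except in the proof of Theorem 2.3 and in the Appendix.

### 2.3. Discussion

Two ideas in the proof are borrowed. The first is to compare models through their probabilities of missing a set of neighbors, one vertex at a time. Lemma 4.1 below is the computation behind [BJK+25, Theorem 2.1], and the principle goes back to McDiarmid [McD81] and Kuulasmaa [Kuu82]. The second is to convert one kind of pivotality into another by a local modification. This is the method of Aizenman and Grimmett [AG91]. See also [BBR14], its use for site versus bond thresholds in [GS98], and the enhancement step of [CHJK24].

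What we add is a modification that keeps the *same vertex* pivotal and only increases its number of useful neighbors. Gain and loss can then be compared within each single replacement. The modification needs no separate treatment near the origin or the boundary. We have not optimized the constant, and simulations in [CHJK24] suggest $p_c(2)\approx0.45$.

### 2.4. Strategy of proof of Theorem 2.1

Suppose that the origin can leave a large box only through the vertex $x$. It then does so precisely when $N_x$ meets a certain set $A$ of neighbors, determined by the other vertices. The probabilities of missing $A$ are as follows.

| size of $A$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| independent edges of density $1/2$ | $1/2$ | $1/4$ | $1/8$ | $1/16$ |
| uniform pair of neighbors | $1/2$ | $1/6$ | $0$ | $0$ |

Now replace independent edges of density slightly above $1/2$ at $x$ by $\nu_p$ with $p$ slightly below $1/2$. We lose very little if $|A|\le2$, and we gain a fixed amount if $|A|\ge3$. The local modification shows that the second case has at least a fixed fraction of the probability of the first, so the gain exceeds the loss.

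The modification needs every local configuration to have positive probability, which fails under $\nu_p$. We therefore pass through a mixture of $\nu_p$ and independent edges.

## 3. A percolation criterion

### 3.1. Avoidance probabilities

For a local law $\nu$ and a set $A$ of neighbors, let
$$m_\nu(A):=\nu(\{N:N\cap A=\emptyset\}).$$
Let $\beta_r$ be the local law that includes each neighbor independently with probability $r$, so that $m_{\beta_r}(A)=(1-r)^{|A|}$.

It is well known that $\theta(\beta_r)$ equals the probability that the cluster of $o$ is infinite in Bernoulli bond percolation with parameter $r$ (see the Appendix). Kesten's theorem [Kes80] states that on $\mathbb Z^2$ this probability is positive for $r>1/2$. Thus
$$\theta(\beta_r)>0\qquad\text{for all }r>1/2. \tag{1}$$

**Proposition 3.1 (Criterion).** *Let $\delta:=2^{-127}$, and let $\nu$ be a local law on $\mathbb Z^2$ with*
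$$m_\nu(A)\le\begin{cases}2^{-|A|}+\delta&\text{if }|A|\in\{1,2\},\\ \delta&\text{if }|A|\in\{3,4\}.\end{cases} \tag{2}$$
*Then $\theta(\nu)\ge\theta(\beta_{1/2+\delta})>0$.*

### 3.2. Proof of Theorem 2.1

Let $p\ge1/2-\delta/4$. A set with law $\nu_p$ has at least two elements with probability at least $1-\delta$, and conditionally on this it contains a uniformly distributed pair. By the last row of the table, $\nu_p$ satisfies (2). Proposition 3.1 gives $\theta(\nu_p)>0$. $\square$

## 4. Replacing one vertex at a time

### 4.1. Pivotal vertices

Fix $n\ge1$ and the box $\Lambda:=\{-n,\dots,n\}^2$. An *escape path* is a finite directed open path, possibly of length zero, that ends outside $\Lambda$. Let $E_n$ be the event that some escape path starts at $o$. Stopping paths when they first leave $\Lambda$ shows that $E_n$ depends only on $(N_v)_{v\in\Lambda}$.

A vertex $x\in\Lambda$ is *pivotal* if $o\rightsquigarrow x$ and no escape path from $o$ avoids $x$. We set
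$$A_x:=\{y\in\mathcal N_x:\text{ some escape path from }y\text{ avoids }x\},$$
$$\mathrm{Piv}_j(x):=\{x\text{ is pivotal and }|A_x|\ge j\}.$$
Neither $A_x$ nor the pivotality of $x$ depends on $N_x$. Below, a *product measure* is one under which the $N_v$ are independent, with laws that may depend on $v$.

**Lemma 4.1 (Replacement).** *Let $\mathbb P$ and $\mathbb P'$ be product measures with the same local laws except at $x\in\Lambda$, where their laws are $\alpha$ and $\alpha'$ respectively. Then*
$$\mathbb P'(E_n)-\mathbb P(E_n)=\mathbb E\Big[\mathbf 1_{\{x\text{ is pivotal}\}}\big(m_\alpha(A_x)-m_{\alpha'}(A_x)\big)\Big].$$

*Proof.* Condition on $(N_v)_{v\ne x}$, which has the same law under both measures. If $x$ is not pivotal, then either $x$ cannot be reached from $o$ or some escape path from $o$ avoids it. In both cases $N_x$ has no influence on $E_n$.

If $x$ is pivotal, then $E_n$ occurs if and only if $N_x\cap A_x\neq\emptyset$. For the "only if" part, consider the step that an escape path from $o$ takes after its last visit to $x$. The two conditional probabilities of $E_n$ are therefore $1-m_\alpha(A_x)$ and $1-m_{\alpha'}(A_x)$. $\square$

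The next lemma is the only geometric step. We prove it in Section 4.3.

**Lemma 4.2 (Rewiring).** *Let $\mathbb P$ be a product measure under which every $N_v$ takes each of its $16$ possible values with probability at least $\kappa>0$. Then, for every $x\in\Lambda$,*
$$\mathbb P(\mathrm{Piv}_3(x))\ge\kappa^{20}\,\mathbb P(\mathrm{Piv}_1(x)).$$

### 4.2. Proof of Proposition 3.1

We go from $\mu$ to $\nu$ through the mixture $\lambda$, where
$$\mu:=\beta_{1/2+\delta},\qquad\lambda:=\tfrac12\nu+\tfrac12\beta_{1/2-\delta}.$$
Write $j=|A|$. Assumption (2) implies $m_\nu(A)\le(\frac12+\delta)^j$. Since $m_\lambda(A)$ is the average of these two numbers,
$$m_\nu(A)\le m_\lambda(A)\le(\tfrac12+\delta)^j. \tag{3}$$
The difference $m_\mu(A)-m_\lambda(A)$ vanishes for $j=0$. By (2) and (3),
$$m_\mu(A)-m_\lambda(A)\ge\begin{cases}(\frac12-\delta)^j-(\frac12+\delta)^j=-2\delta&\text{if }j\in\{1,2\},\\[4pt] (\frac12-\delta)^j-\frac12(\frac12+\delta)^j-\frac\delta2\ge2^{-j-1}-7\delta\ge2^{-6}&\text{if }j\in\{3,4\}.\end{cases} \tag{4}$$

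**Step 1: From $\mu$ to $\lambda$.** Start from $\mathbb P_\mu$ and replace $\mu$ by $\lambda$ at the vertices of $\Lambda$, one after the other. Both laws give every subset a mass of at least $\frac12(\frac12-\delta)^4\ge2^{-6}$. Hence Lemma 4.2 applies with $\kappa=2^{-6}$ to every measure along the way. Let $\mathbb P$ and $\mathbb P'$ be the measures just before and just after the replacement at $x$. Lemma 4.1, (4) and Lemma 4.2 give
$$\mathbb P'(E_n)-\mathbb P(E_n)\ \ge\ 2^{-6}\,\mathbb P(\mathrm{Piv}_3(x))-2\delta\,\mathbb P(\mathrm{Piv}_1(x))\ \ge\ (2^{-126}-2\delta)\,\mathbb P(\mathrm{Piv}_1(x))\ =\ 0. \tag{5}$$
As $E_n$ depends only on the vertices of $\Lambda$, we obtain $\mathbb P_\lambda(E_n)\ge\mathbb P_\mu(E_n)$.

**Step 2: From $\lambda$ to $\nu$.** Replace $\lambda$ by $\nu$ in the same way. By Lemma 4.1 and (3), no replacement lowers the probability of $E_n$. Hence
$$\mathbb P_\nu(E_n)\ge\mathbb P_\lambda(E_n)\ge\mathbb P_\mu(E_n).$$
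The events $E_n$ decrease to $\{o\rightsquigarrow\infty\}$ as $n\to\infty$. Thus $\theta(\nu)\ge\theta(\mu)$, which is positive by (1). $\square$

### 4.3. Proof of Lemma 4.2

Let $B:=x+\{-1,0,1\}^2$. This square may contain $o$ and need not be contained in $\Lambda$. Let $D$ consist of the $8$ vertices of $B\setminus\{x\}$ and the $12$ vertices outside $B$ that are adjacent to $B$.

It suffices to turn every $\omega\in\mathrm{Piv}_1(x)$ into some $\omega'\in\mathrm{Piv}_3(x)$ by changing $N_v$ only for $v\in D$. Indeed, given $(N_v)_{v\notin D}$, the conditional probability of $\mathrm{Piv}_3(x)$ is then at least $\kappa^{20}$ whenever that of $\mathrm{Piv}_1(x)$ is positive. Taking expectations gives the lemma.

**Entrance and exit.** Let $\omega\in\mathrm{Piv}_1(x)$. Choose an open path from $o$ to $x$, and let $\gamma$ be its part up to its first vertex $a$ in $B$. Choose an escape path that starts at a neighbor of $x$ and avoids $x$, and let $\gamma'$ be its part from its last visit to $B$, say at the vertex $b$. Clearly $b\neq x$.

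Since $x$ is pivotal, we also have $a\in\Lambda$ and $a\ne b$. Otherwise $\gamma$, respectively $\gamma$ followed by $\gamma'$, would be an escape path from $o$ avoiding $x$.

**Splitting the square.** Among the shortest lattice paths from $a$ to $x$, choose one that avoids $b$, and call it $I$. This is possible because $I$ has an intermediate vertex only when $a$ is a corner of $B$, and then there are two choices for that vertex. As the box $\Lambda$ contains $a$ and $x$, it contains $I$.

The set $J:=B\setminus I$ is the $8$-cycle around $x$ with at most two consecutive vertices removed. Hence $J$ is connected, and it contains $b$ and at least three neighbors of $x$.

```
                      * ----- * ----- *
                      |               |
   out of Λ <-------- b       x       *
                              ^       |
                              |       |
     from o --------> a ----> i       *
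```

*Figure 1. An example with $I=(a,i,x)$. The set $J$ consists of $b$ and the starred vertices.*

**The new configuration.** Define $\omega'$ by $N'_x:=N_x$ and
$$N'_v:=\begin{cases}\{\text{the successor of }v\text{ on }I\}&\text{if }v\in I\setminus\{x\},\\ \mathcal N_v&\text{if }v\in J,\\ N_v\setminus J&\text{if }v\notin B.\end{cases}$$
It differs from $\omega$ only on $D$, and it has the following three properties.

1. *The origin reaches $x$.* The edges of $\gamma$ start outside $B$ and end outside $J$, so they are still open. Follow $\gamma$ and then $I$.

2. *We have $|A_x|\ge3$.* Each edge of $\gamma'$ either starts at $b\in J$ or has both ends outside $B$, so $\gamma'$ is still open. From any vertex of $J$ we can walk within $J$ to $b$ and then follow $\gamma'$, without visiting $x$. Thus $A_x\supset J\cap\mathcal N_x$.

3. *No escape path from $o$ avoids $x$.* Such a path would have to meet $B$, since otherwise it would be open in $\omega$, where $x$ is pivotal. Its first vertex in $B$ lies in $I$: no open edge enters $J$ from outside $B$, and if $o\in B$ then $o=a$. From there the path can only move along $I$. As it avoids $x$, it ends in $I\subset\Lambda$, a contradiction.

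Hence $\omega'\in\mathrm{Piv}_3(x)$. This proves Lemma 4.2 and completes the proof of Theorem 2.1. $\square$

## 5. Proofs of Theorems 2.2 and 2.3

*Proof of Theorem 2.2.* A uniform pair of perpendicular edges misses a given neighbor with probability $1/2$, and two given neighbors with probability at most $1/4$. It never misses three. So the argument of Section 3.2 gives (2) for all $p\ge1/2-\delta/4$, and Proposition 3.1 applies. $\square$

*Proof of Theorem 2.3.* Take $\Lambda=\{-n,\dots,n\}^d$. Lemma 4.1 holds unchanged. In the proof of Lemma 4.2, first choose the escape path from a neighbor of $x$. Then let $B$ be a $3\times3$ square, centered at $x$ and parallel to a coordinate plane, that contains this neighbor. The construction is the same, and all changes lie in $x+\{-2,\dots,2\}^d$. So if every subset of neighbors has probability at least $\kappa$ at every vertex, the lemma holds with $\kappa^{5^d}$ in place of $\kappa^{20}$.

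A uniform $s$-subset of neighbors misses a given $j$-subset with probability
$$f_j(s)=\binom{2d-s}{j}\Big/\binom{2d}{j}.$$
Extend $f_j$ to $[0,2d]$ by linear interpolation. By Pascal's rule, $f_j$ is non-increasing and convex, and it is not affine when $j\ge2$. Let $p\in(0,1)$, and let $S$ be binomial with parameters $2d$ and $p$. For $|A|=j$, Jensen's inequality gives
$$m_{\nu_p}(A)=f_j(2dp)\le\mathbb E[f_j(S)]=(1-p)^j. \tag{6}$$
The inequality is strict for $j\ge2$, because $S$ charges all of $\{0,\dots,2d\}$.

Let $r:=p_c^{\rm bond}(d)$. For small $\eta>0$ put $\mu:=\beta_{r+\eta}$ and $\lambda:=\frac12\nu_{r-\eta}+\frac12\beta_{r-\eta}$. As $\eta\downarrow0$, the masses that $\mu$ and $\lambda$ give to subsets stay bounded away from zero, and
$$m_\mu(A)-m_\lambda(A)\longrightarrow\tfrac12\big((1-r)^j-f_j(2dr)\big).$$
By (6) this limit is non-negative, and it is positive for $j\ge3$. So the loss coefficient in (5) can be taken to tend to zero, while the gain coefficient and $\kappa$ stay bounded away from zero. Step 1 therefore works for some $\eta>0$ that does not depend on $n$.

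For $p\ge r-\eta$, the monotonicity of $f_j$ and (6) give $m_{\nu_p}\le m_{\nu_{r-\eta}}\le m_\lambda$. Step 2 then yields $\theta(\nu_p)\ge\theta(\beta_{r+\eta})$, which is positive by Lemma A.1. Hence $p_c(d)\le r-\eta$. $\square$

## Appendix

The following fact is standard and is also used in [CHJK24] and [BJK+25]. We include the proof to keep the paper self-contained.

**Lemma A.1 (Directed and undirected independent percolation).** *In any dimension, $\theta(\beta_r)$ is the probability that the cluster of $o$ is infinite in Bernoulli bond percolation with parameter $r$.*

*Proof.* Enumerate the undirected edges and start with $C=\{o\}$. As long as there is an untested edge $\{v,w\}$ with $v\in C$ and $w\notin C$, test the first such edge, and add $w$ to $C$ if the test succeeds. Success means that $(v,w)$ is open in the directed model, and that $\{v,w\}$ is open in the undirected one. No edge is tested twice, so in both models each test succeeds with probability $r$ given the past. The two procedures thus have the same law. Each of them stops if and only if finitely many vertices can be reached from $o$. $\square$
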